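\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Blow-up for the Strongly Damped Wave Equation]{Finite Time Blow-up for the Strongly Damped Wave Equation with $p$-Laplacian and Coercive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the scalar strongly damped wave equation with $p$-Laplacian in a ball of $\mathbb{R}^n$. For $p=4$ and every $n\geq 11$, we prove that the strong damping does not prevent singularities. There are smooth, compactly supported initial data for which the solution itself becomes unbounded in finite time, although its energy is coercive and nonincreasing. No source term or external force is needed. Such data are dense in the radial part of $W_0^{1,4}\times L^2$, and the blow-up is asymptotically self-similar with an explicit rate.
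\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
u_{tt}-\Delta u_t-\dv\left(|\nabla u|^{p-2}\nabla u\right)+f(u)=g, \tag{1.1}
\end{equation}
which models a Kelvin--Voigt solid with a power-law elastic stress. Under the usual dissipativity condition on $f$, its energy is coercive and nonincreasing. A basic question, on which the theory of its attractors also depends, is whether the viscous term $-\Delta u_t$ keeps the solutions regular.

For one dimensional equations of this type the answer is positive; see \cite{GMM,An,Pe}. Khanmamedov and \c{S}en \cite{KS} proved, for $n=1$ and $2<p<4$, that the weak attractors of (1.1) are bounded in $W^{1,\infty}\times W^{1,\infty}$. From this bound they deduced the existence of a strong global attractor, and they left the multidimensional case open. In two dimensions, global regular solutions were obtained in \cite{En2} and, for systems, in \cite{KLST}. Radial solutions were studied in \cite{En1,GZ}. In three dimensions, for nondegenerate equations with $p<6$, Kalantarov and Zelik \cite{KZ} established uniqueness, $H^2$-regularity and the existence of weak attractors, and pointed out that the global existence of classical solutions is an open problem. The known blow-up results for (1.1), such as \cite{PRT}, rely on a source term which makes the energy unbounded from below. We know of no earlier example of a singularity for a scalar equation of this type with coercive energy.

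We show that in high dimensions the answer is negative. For $p=4$ and $n\geq 11$, smooth solutions of (1.1) can become unbounded in finite time, even when $f=g=0$. The degeneracy of the $p$-Laplacian is not the cause, since the result persists when $-\mu\Delta u$ is added to the equation, with any real $\mu$.

The mechanism is as follows. The undamped equation $u_{tt}=\dv(|\nabla u|^2\nabla u)$ has the solution
\[
u=\frac{|x|^2}{2\sqrt{n+2}\,(T-t)},
\]
whose radial sound speed is $\sqrt{3/(n+2)}\,|x|/(T-t)$. This is less than the speed of the parabolas $|x|=c\sqrt{T-t}$ exactly when $n>10$. In that case we connect this solution to a decaying state through a smooth self-similar profile. The profile shrinks faster than sound travels, but its width remains much larger than the viscous length $\sqrt{T-t}$. We then prove that some solution of the damped equation follows it. The main difficulty is that the sound speed of the profile vanishes at the origin and on a sphere, so the hyperbolic energy estimate degenerates. On the sphere we use the viscosity, which is small in self-similar variables, and we control the resulting loss by a weight which depends on the solution.

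The strategy of treating viscosity as a perturbation of an inviscid implosion, and of removing the unstable modes by Brouwer's theorem, comes from the work of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} on compressible fluids. Implosions with explicit exponents and with pressure vanishing at the origin were found for the Euler equations by Chen, Shkoller and Vicol \cite{CSV}; our profile is of a similar kind. Weighted energy estimates combined with conditions on Taylor coefficients appear, for example, in \cite{HNW,LWZ}, and weights adapted to a vanishing wave speed go back to \cite{Ol}. For recent blow-up results on semilinear defocusing wave equations without damping, see \cite{CIP,SWZ}.

Section 2 contains the statement of the problem and the main results. In Section 3 we construct the profile, and in Section 4 we estimate its perturbations. The main theorem is proved in Section 5. The local theory and some elementary inequalities are collected in the Appendix.

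\section{Statement of the problem and main results}

Let $\Omega$ be the unit ball of $\mathbb{R}^n$ and put $\Delta_4u=\dv(|\nabla u|^2\nabla u)$. We consider the problem
\begin{equation}
\left\{
\begin{array}{l}
u_{tt}-\Delta u_t-\mu\Delta u-\Delta_4u+f(u)=g(x),\quad t>0,\ x\in\Omega,\\
u|_{\partial\Omega}=0,\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1.
\end{array}
\right. \tag{2.1}
\end{equation}
We assume that
\begin{equation}
n\geq 11,\qquad \mu\in\mathbb{R},\qquad g\in C^\infty(\overline\Omega)\text{ is radial}, \tag{2.2}
\end{equation}
and that
\begin{equation}
f\text{ is a polynomial of degree at most }3,\qquad \lim_{|r|\to\infty}\frac{f(r)}{r^3}>-\lambda_1, \tag{2.3}
\end{equation}
where $\lambda_1=\inf_{0\neq\varphi\in W_0^{1,4}}\|\nabla\varphi\|_{L^4}^4/\|\varphi\|_{L^4}^4$. The basic case is $\mu=0$, $f=g=0$. With $F(u)=\int_0^uf$, the energy is
\[
E(u)=\frac12\|u_t\|_{L^2}^2+\Psi(u),\qquad
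\Psi(u)=\int_\Omega\Big(\frac14|\nabla u|^4+\frac\mu2|\nabla u|^2+F(u)-gu\Big)dx.
\]
By (2.3), it is coercive on $W_0^{1,4}(\Omega)\times L^2(\Omega)$. We fix $q=2n$ and write $W^{2,q}_D=W^{2,q}(\Omega)\cap W_0^{1,q}(\Omega)$.

\begin{definition}
A strong solution on $[0,T)$ is a function $u\in C^1([0,T);W_D^{2,q})\cap C^2([0,T);L^q)$ which satisfies (2.1).
\end{definition}

\begin{definition}
A weak solution on $[0,T]$ is a function $u\in L^\infty(0,T;W_0^{1,4})$, with $u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H_0^1)$, which satisfies the equation in the sense of distributions, the initial conditions, and the inequality
\begin{equation}
E(u(t))+\int_0^t\|\nabla u_t\|_{L^2}^2\,dt'\leq E(u(0)),\qquad t\in[0,T]. \tag{2.4}
\end{equation}
\end{definition}

Strong solutions satisfy (2.4) with equality. The following local result is proved in the Appendix by standard methods.

\begin{theorem}
Assume (2.2)--(2.3), and let $u_0,u_1\in C_c^\infty(\Omega)$ be radial. Then (2.1) has a unique maximal strong solution $u$, defined on an interval $[0,T_{\max})$. It is radial and belongs to $C^\infty([0,T_{\max})\times\Omega)$. If $T_{\max}<\infty$, then $\nabla u$ is unbounded. Every weak solution with the same data coincides with $u$ as long as both are defined.
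\end{theorem}

To state the main result, put
\[
m=\frac{n+2}{2},\qquad c_0=\sqrt{\frac6m}<1.
\]
Let $J$ be the least integer greater than $4(n+2)/(n-10)$, and let $b$ be the positive root of
\begin{equation}
(bJ+1)(bJ+2)=(J+1)(c_0^2J+6). \tag{2.5}
\end{equation}
We will see that $9/10<b<1$.

\begin{theorem}
Assume (2.2)--(2.3). There is a bounded function $\bar U\in C^\infty[0,\infty)$, positive on $(0,\infty)$ and depending only on $n$, with the following property. For every radial $(\varphi_0,\varphi_1)\in W_0^{1,4}(\Omega)\times L^2(\Omega)$ and every $\varepsilon>0$, there are $T\in(0,\varepsilon)$ and radial $u_0,u_1\in C_c^\infty(\Omega)$ with
\[
\|u_0-\varphi_0\|_{W^{1,4}}+\|u_1-\varphi_1\|_{L^2}<\varepsilon,
\]
such that the strong solution of (2.1) has $T_{\max}=T$ and
\begin{equation}
\sup_{x\in\Omega}\left|(T-t)^{1-b}u(t,x)-\bar U\Big(\frac{|x|^2}{4(T-t)^b}\Big)\right|\leq C(T-t)^{\frac{1-b}{4}},\qquad t\in[0,T). \tag{2.6}
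\end{equation}
Moreover, as $t\to T$, each of the quantities
\begin{equation}
(T-t)^{1-b}\|u(t)\|_{L^\infty},\qquad (T-t)^{1-\frac b2}\|\nabla u(t)\|_{L^\infty} \tag{2.7}
\end{equation}
has a finite positive limit. In particular, no weak solution with these data is bounded on $(0,T)\times\Omega$.
\end{theorem}

\begin{remark}
By Theorem 2.2, problem (2.1) does not generate a semigroup in $W^{1,\infty}\times W^{1,\infty}$, nor in any phase space which contains the smooth compactly supported data and whose first component is continuously embedded in $L^\infty$, if its trajectories are required to be locally bounded weak solutions. Smallness of the energy does not help: when $\mu=0$ and $f=g=0$, every neighborhood of the equilibrium $0$ in the energy space contains smooth data which blow up.
\end{remark}

\begin{remark}
The proof uses that the stress is a cubic polynomial. We make no claim for $p\neq4$ or for $n\leq10$. We also do not decide whether the weak solutions of (2.1) have a strong global attractor in $W_0^{1,4}\times L^2$.
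\end{remark}

\section{The self-similar profile}

We regard radial functions as functions of $z=|x|^2/4$. Then
\begin{equation}
|\nabla u|^2=zu_z^2,\qquad \Delta u=zu_{zz}+(m-1)u_z,\qquad \Delta_4u=z(z\partial_z+m)u_z^3. \tag{3.1}
\end{equation}
Throughout the paper,
\[
\delta=1-b,\qquad \tau=T-t,\qquad \zeta=z\tau^{-b},\qquad D=\zeta\partial_\zeta,\qquad \jz=\max\{1,\zeta\}.
\]
Both $\partial$ and a prime denote differentiation in $\zeta$. By (3.1), the function $\bar u=\tau^{-\delta}\bar U(\zeta)$ solves $\bar u_{tt}=\Delta_4\bar u$ if and only if
\begin{equation}
(bD+\delta+1)\bar V=\zeta(D+m)\bar y^3,\qquad\text{where }\bar V=(bD+\delta)\bar U,\quad \bar y=\bar U'. \tag{3.2}
\end{equation}

\begin{lemma}
We have $\max\{c_0,9/10\}<b<1$.
\end{lemma}

\begin{proof}
The left side of (2.5) increases with $b$. At $b=c_0$ it is smaller than the right side. Since $4(n+2)/(n-10)=4/(1-c_0^2)$, we have $J\geq5$ and $(1-c_0^2)(J-1)\leq4<(1-c_0^2)J$. The last inequality gives $c_0^2J+6<J+2$, and hence $b<1$. The other one gives $c_0^2J+6\geq J+2-4/(J-1)$, so the right side of (2.5) is at least $(J+1)(J+2)-6$. At $b=9/10$ the left side equals $(J+1)(J+2)-0.19J^2-0.3J$, which is smaller.
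\end{proof}

\begin{lemma}
Equation (3.2) has a solution $\bar U\in C^\infty[0,\infty)$, positive on $(0,\infty)$, such that:

(i) $\sqrt3\,|\bar y|\leq\sqrt3\,\bar y(0)=c_0$;

(ii) $|\partial^j\bar U|\leq C_j\jz^{1-\frac1b-j}$ and $|\partial^j\bar V|\leq C_j\jz^{1-\frac2b-j}$ for all $j\geq0$;

(iii) for some $\zeta_1\in(0,1)$ and $c>0$, we have $\bar y>0$ on $[0,\zeta_1]$, $\bar y'<0$ on $I:=[\zeta_1,1]$, and $\bar y\leq-c\zeta^{-1/b}$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
Write $\bar U=\zeta P$, $\bar V=\zeta Q$, and $y$ for $\bar y$. Then $Q=by+\delta P$, and (3.2) becomes
\begin{equation}
(bD+2)Q=(D+m)y^3. \tag{3.3}
\end{equation}
This is equivalent to the following autonomous system in the variable $\log\zeta$:
\begin{equation}
DP=y-P,\qquad (b^2-3y^2)Dy=my^3-Ay-BP, \tag{3.4}
\end{equation}
where $A=b(3-b)$ and $B=(1-b)(2-b)$. Note that $A+B=2$, $A\geq1.89$ and $0<B\leq0.11$. Let $y_*=c_0/\sqrt3$, so that $my_*^2=2$. Since $c_0<b$, the system is analytic near the closure of the triangle
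\[
\Sigma=\{(P,y):0<P<y_*,\ -P/4<y<P\}.
\]

The vertex $(y_*,y_*)$ is an equilibrium. Its Jacobian has determinant $-4/(b^2-c_0^2)$, so it is a saddle. The vector $(1,J+1)$ is an eigenvector with eigenvalue $J$ precisely when
\[
(b^2-c_0^2)J(J+1)=(6-A)(J+1)-B,
\]
and this is (2.5). The unstable manifold is an analytic curve, on which the flow can be linearized analytically. Hence its branch in the direction $-(1,J+1)$ is a solution of (3.4) which is an analytic function of $\zeta^J$ near $\zeta=0$. This branch enters $\Sigma$.

It cannot leave $\Sigma$. Indeed, $DP<0$ in $\Sigma$. On the side $y=P$, we have $DP=0$ and $Dy<0$. On the side $y=-P/4$, we have $0<b^2-3y^2<1$, and therefore
\[
Dy+\frac14DP\geq\Big(\frac A4-B-\frac1{32}-\frac5{16}\Big)P>0.
\]
Since $P$ decreases, the solution tends to $(0,0)$ as $\zeta\to\infty$. We have proved (i) and the positivity of $\bar U$.

The origin is a node, with eigenvalues $-1/b$ and $-2/b$ and eigenvectors $(1,1-1/b)$ and $(1,1-2/b)$. The second direction lies outside $\overline\Sigma$, so the solution is not on the strong stable manifold. Consequently,
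\[
\zeta^{1/b}(P,y)\to c_1(1,-\delta/b)\quad\text{for some }c_1>0.
\]
At a zero of $y$ we have $Dy=-BP/b^2<0$. Thus $y$ has exactly one zero, and it is simple. Translating $\log\zeta$, we may place this zero slightly to the left of $1$, which gives (iii).

Finally, $D^j(P,y)$ is a smooth function of $(P,y)$ which vanishes at the origin, so it is $O(\zeta^{-1/b})$ at infinity. The right side of (3.3) and its $D$-derivatives are then $O(\zeta^{-3/b})$. Integrating (3.3), we get $Q=O(\zeta^{-2/b})$, and by induction $D^jQ=O(\zeta^{-2/b})$. This proves (ii).
\end{proof}

From (ii) we obtain, with constants independent of $T$ and $t<T$,
\begin{equation}
|\partial_z^j\bar u|\leq C_jz^{1-\frac1b-j},\qquad |\partial_z^j\bar u_t|\leq C_jz^{1-\frac2b-j}. \tag{3.5}
\end{equation}

\section{Estimates in self-similar variables}

We put $s=-\log\tau$, $s_0=-\log T$ and
\[
\nu=\tau^\delta=e^{-\delta s},\qquad \cT=\partial_s+bD,\qquad \mathcal{L}=\zeta\partial^2+(m-1)\partial.
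\]
Thus $\cT$ is the operator $\tau\partial_t$ at fixed $z$. We fix an integer $K$ such that
\begin{equation}
2(b-c_0)K\geq m+6. \tag{4.1}
\end{equation}
In particular, $K\geq7$. With $\vartheta=\delta/(4b)$, let $\cH$ be the space with the norm
\[
\|\phi\|_{\cH}^2=\sum_{j=0}^K\int_0^\infty\jz^{2j-1+2\vartheta}|\partial^j\phi|^2\,d\zeta.
\]
By Lemma 3.2(ii), the functions $\bar U$, $D\bar U$, $\bar V$ and $\mathcal{L}\bar V$ belong to $\cH$.

It is convenient to use the unknown $v=u_t+\mu u$. With $\tilde f(u)=f(u)+\mu^2u$, the equation becomes
\begin{equation}
u_t=v-\mu u,\qquad v_t=\Delta v+\Delta_4u+\mu v-\tilde f(u)+g. \tag{4.2}
\end{equation}

We now choose the initial data. Since $n>4$, radial functions from $C_c^\infty(\Omega\setminus\{0\})$ are dense among the radial elements of $W_0^{1,4}$ and of $L^2$. So it suffices to prove Theorem 2.2 for such $\varphi_0,\varphi_1$. Take $\rho<1/16$ such that they vanish for $z\leq4\rho$. Let $\chi_0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $a^0=(w_k^0,\xi_k^0)_{k=0}^{K-1}\in\mathbb{R}^{2K}$ with $|a^0|\leq1$, and for $4T^b\leq\rho$, set
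\[
\big(W^0(\zeta),X^0(\zeta)\big)=\chi_0(\zeta)\sum_{k=0}^{K-1}(w_k^0,\xi_k^0)\frac{\zeta^k}{k!},
\]
\begin{equation}
\begin{aligned}
u_0&=\varphi_0+\chi_0(z/2\rho)\,\bar u(0)+T^{-\delta}W^0(z/T^b),\\
u_1+\mu u_0&=\varphi_1+\mu\varphi_0+\chi_0(z/2\rho)\,\bar u_t(0)+T^{-1-\delta}X^0(z/T^b).
\end{aligned} \tag{4.3}
\end{equation}
The differences $u_i-\varphi_i$ are supported in $\{z\leq4\rho\}$. By (3.5),
\[
|\nabla(u_0-\varphi_0)|^4+|u_1-\varphi_1|^2\leq C|x|^{4-\frac8b},
\]
where $C$ is independent of $\rho$, $T$ and $a^0$. Since $8/b-4<5<n$, we can fix $\rho$ so small that $(u_0,u_1)$ is within $\varepsilon$ of $(\varphi_0,\varphi_1)$ for all these $T$ and $a^0$.

From now on, $T$ is small. Constants do not depend on $T$, $a^0$ or $s$, and $o(1)$ denotes a quantity which tends to zero as $T\to0$, uniformly in $a^0$, $s\geq s_0$ and $\zeta$.

The data (4.3) are uniformly bounded in the energy space, and uniformly smooth on $\{z\geq\rho/2\}$. Hence, by Lemma A.1(i), as long as $t<T$ and the strong solution exists,
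\begin{equation}
\|u(t)\|_{W^{1,\infty}(\Omega\cap\{z>\rho\})}+\|(u(t),v(t))\|_{C^{K+2}(\{\rho\leq z\leq2\rho\})}\leq C. \tag{4.4}
\end{equation}

Let $\chi=\chi_0(z/\rho)$ and define
\[
W(s,\zeta)=\tau^\delta\chi\,(u-\bar u),\qquad X(s,\zeta)=\tau^{1+\delta}\chi\,(v-\bar u_t),\qquad y=\bar y+W'.
\]
We extend $W$ and $X$ by zero to all $\zeta\geq0$. They have bounded support, they equal $W^0,X^0$ at $s=s_0$, and they are smooth up to $\zeta=0$, because a smooth radial function is a smooth function of $z$. From (4.2) and (3.1) we get
\begin{equation}
\begin{aligned}
(\cT+\delta)W&=X+H_1,\\
(\cT+\delta+1)X&=\zeta(D+m)\Phi+\nu\mathcal{L}X+H_2,\qquad \Phi=y^3-\bar y^3,
\end{aligned} \tag{4.5}
\end{equation}
where
\begin{align*}
H_1&=-\mu\tau(W+\chi\bar U),\\
H_2&=\nu\chi\mathcal{L}\bar V+\mu\tau(X+\chi\bar V)+\tau^{2+\delta}\big[\chi g-\chi\tilde f\big(\nu^{-1}(\bar U+W)\big)+h\big].
\end{align*}
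Here $h=h(t,z)$ collects the errors made by moving $\chi$ inside $\Delta$, $\Delta_4$ and $\tilde f$. It is supported in $\{\rho\leq z\leq2\rho\}$. By (3.5) and (4.4), it is bounded in $C^K$ as a function of $z$.

In the rest of this section we assume that the solution exists on an interval $[s_0,s_1]$ and satisfies there
\begin{equation}
\|W\|_{\cH}+\|X\|_{\cH}\leq\nu^{1/4}. \tag{4.6}
\end{equation}

\begin{lemma}
Under the assumption (4.6),
\begin{gather}
\|H_1\|_{\cH}+\|H_2\|_{\cH}\leq C\nu, \tag{4.7}\\
|\partial^j(y-\bar y)|\leq C\nu^{1/4}\jz^{-1-j},\qquad 0\leq j\leq K-2, \tag{4.8}\\
|\cT y+y-\bar V'|\leq C\nu^{1/4}\jz^{-1},\qquad \cT y=bD\bar y+o(1). \tag{4.9}
\end{gather}
\end{lemma}

\begin{proof}
Since $|\partial^j\chi|\leq C\jz^{-j}$, multiplication by $\chi$ is uniformly bounded in $\cH$. A function of $z$ which is supported in $[0,2\rho]$ and bounded in $C^K$ has $\cH$-norm $O(\tau^{-b\vartheta})$. The nonconstant terms of $\tilde f$ carry a factor of at most $\tau^{2-2\delta}$, and $\cH$ is an algebra by Lemma A.2(i). So $\nu\chi\mathcal{L}\bar V$ has norm $O(\nu)$, and all the other terms have norm $O(\tau)$. This proves (4.7).

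The bound (4.8) follows from Lemma A.2(i). Differentiating the first equation of (4.5) and using $\bar V'=(bD+1)\bar y$, we find $\cT y+y=\bar V'+X'+H_1'$, which gives (4.9).
\end{proof}

Let $w_k(s)=\partial^kW(s,0)$, $\xi_k(s)=\partial^kX(s,0)$ and $a=(w_k,\xi_k)_{k=0}^{K-1}$.

\begin{lemma}
There is a constant matrix $L$ such that, under the assumption (4.6),
\begin{equation}
\frac{da}{ds}=La+\eta+(K+m-2)\,\nu\,\xi_K\,\mathbf{e},\qquad |\eta|\leq C(\nu+|a|^2), \tag{4.10}
\end{equation}
where $\mathbf{e}$ is the coordinate vector corresponding to $\xi_{K-1}$. The number $1$ is an eigenvalue of $L$, and $\mathbf{e}$ lies in an invariant plane on which both eigenvalues of $L$ are less than $-\delta$.
\end{lemma}

\begin{proof}
Differentiating (4.5) $k$ times at $\zeta=0$, for $k\leq K-1$, we get
\begin{align*}
\frac{dw_k}{ds}&=-(bk+\delta)w_k+\xi_k+O(\nu),\\
\frac{d\xi_k}{ds}&=-(bk+\delta+1)\xi_k+(k+m-1)\big(k\,\partial^{k-1}\Phi(s,0)+\nu\xi_{k+1}\big)+O(\nu).
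\end{align*}
The term with $\Phi$ is absent for $k=0$. For $k\geq1$, the quantity $\partial^{k-1}\Phi(s,0)$ is the sum of $c_0^2w_k$, a fixed linear combination of $w_1,\dots,w_{k-1}$, and $O(|a|^2)$. Also, $\nu\xi_{k+1}=O(\nu)$ for $k\leq K-2$. This gives (4.10), with a block lower triangular matrix $L$. The eigenvalues $\lambda$ of the $k$-th diagonal block satisfy
\[
(\lambda+bk+\delta)(\lambda+bk+\delta+1)=c_0^2k(k+m-1).
\]
For $k=1$, one root is $\lambda=1$. In general the roots are real and do not exceed $-\delta-(b-c_0)k+m/2$. For $k=K-1$ this is less than $-\delta$, by (4.1). The coordinate plane of the last block is invariant and contains $\mathbf{e}$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}
Under the assumption (4.6), there is an absolutely continuous function $N^2$ on $[s_0,s_1]$, with $N\geq0$, such that
\begin{gather}
N(s_0)\leq C|a^0|,\qquad \|W\|_{\cH}+\|X\|_{\cH}\leq C\nu^{-1/2}N, \tag{4.11}\\
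\frac{d}{ds}N^2+\nu\xi_K^2\leq-2\delta N^2+C(|a|^2+\nu^2). \tag{4.12}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Step 1. The differentiated system.} Put
\[
w=\partial^KW,\quad \xi=\partial^KX,\quad G=(D+K)w,\quad \kappa=bK+\delta,\quad \ell=K+m-1.
\]
We have $\partial^K[\zeta(D+m)\Phi]=(D+\ell)\partial^K(\zeta\Phi)$. Apply the Leibniz rule to $\zeta\Phi$, where $\Phi=3\bar y^2W'+3\bar yW'^2+W'^3$, and in each term single out a factor $W'$ which carries the largest number of derivatives. This gives
\[
\partial^K(\zeta\Phi)=3y^2G+6K\zeta yy'w+\sum_{j=1}^{K-1}r_j\,\partial^jW.
\]
In the coefficients $r_j$, any remaining factor $W'$ is differentiated at most $K/2$ times. Since $K/2+1\leq K-2$, Lemma 3.2(ii) and (4.8) show that $|r_j|+|Dr_j|\leq C\jz^{j-K-2}$. Consequently,
\begin{equation}
\begin{aligned}
(\cT+\kappa)w&=\xi+\partial^KH_1,\\
(\cT+\kappa)G&=(D+K)\xi+\partial^KDH_1,\\
(\cT+\kappa+1)\xi&=(D+\ell)(3y^2G)+\nu(\zeta\xi''+\ell\xi')+R+\partial^KH_2,
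\end{aligned} \tag{4.13}
\end{equation}
where
\begin{equation}
|R|\leq C\zeta\jz^{-2}\big(|yG|+|w|\big)+C\sum_{j=1}^{K-1}\jz^{j-K-2}|\partial^jW|. \tag{4.14}
\end{equation}
It is important that $G$ enters (4.14) only with the factor $y$, and that the first term vanishes at $\zeta=0$.

\textit{Step 2. The energy.} Let $d=|\bar y(1)|/2$. By Lemma 3.2(iii), (4.8) and (4.9), for small $T$ we have
\begin{equation}
y\geq c>0\text{ on }[0,\zeta_1],\qquad y'<0\text{ and }\cT y<0\text{ on }I,\qquad y(s,1)<-d. \tag{4.15}
\end{equation}
With $y_-=\max\{-y,0\}$, define
\[
\beta=\begin{cases}3\min\{y_-,d\}^2,&\zeta\leq1,\\ 3d^2,&\zeta\geq1,\end{cases}
\qquad\qquad \Theta=\frac{\nu}{\nu+\beta}.
\]
The function $\Theta$ is locally Lipschitz and nonincreasing in $\zeta$. It equals $1$ on $[0,\zeta_1]$ and satisfies $c\nu\leq\Theta\leq1$. Moreover, $|\Theta'|/\Theta\leq C\mathbf{1}_I|y|/(\nu+y^2)$, so that
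\begin{equation}
|y|\frac{|\Theta'|}{\Theta}+\nu\frac{|\Theta'|}{\Theta}+\nu\frac{|\Theta'|^2}{\Theta^2}\leq C\mathbf{1}_I. \tag{4.16}
\end{equation}
For constants $Z\geq1$ and $\Lambda\geq2$, to be chosen in this order, set
\begin{gather*}
\omega_0=\jz^{2K-1+2\vartheta}e^{-\Lambda\min\{\zeta,Z\}},\qquad \omega=\Theta\omega_0,\qquad \epsilon=\frac{\nu}{\jz},\qquad \alpha=3y^2+\epsilon,\\
\sigma=\xi^2+\alpha G^2+\frac\delta8w^2,\qquad N^2=\int_0^\infty\omega\sigma\,d\zeta.
\end{gather*}
The first bound in (4.11) is clear. The second follows from $\Theta\geq c\nu$ and Lemma A.2(ii). Until $Z$ and $\Lambda$ are fixed, the constants $C$ do not depend on them, while $C_Z$ may depend on $Z$ and $o(1)$ may depend on both.

\textit{Step 3. Differentiation of the energy.} We have $\frac{d}{ds}N^2=\int[\cT(\omega\sigma)+b\omega\sigma]\,d\zeta$. We substitute (4.13) and estimate the resulting terms. Integration by parts gives
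\begin{align*}
2\int\omega\big[\xi(D+\ell)(3y^2G)&+3y^2G(D+K)\xi\big]
=6\int\omega\,(2K+m-2-D\log\omega)\,y^2G\xi\\
&\leq\int\omega\sqrt3\,|y|\big(2K+m-2+|D\log\omega|\big)\sigma.
\end{align*}
Since $\omega(s,0)=1$ and $\ell\geq2$, the viscous term satisfies
\begin{align*}
2\nu\int\omega\xi(\zeta\xi''+\ell\xi')
&=-2\nu\int\omega\zeta\xi'^2-(\ell-1)\nu\Big(\xi_K^2+\int\omega'\xi^2\Big)-2\nu\int\zeta\omega'\xi\xi'\\
&\leq-\nu\int\omega\zeta\xi'^2-\nu\xi_K^2+\nu\int\omega\Big(\ell\frac{|\omega'|}{\omega}+\zeta\frac{|\omega'|^2}{\omega^2}\Big)\sigma.
\end{align*}
By (4.16), the last term is at most $\int\omega(C\mathbf{1}_I+o(1))\sigma$. Next, pointwise,
\[
2\epsilon G(D+K)\xi\leq\nu\zeta\xi'^2+\epsilon G^2+K\sqrt\nu\,\sigma,\qquad -2\xi^2+\frac\delta4w\xi\leq\frac\delta8\sigma.
\]
The terms containing $H_1$ and $H_2$ contribute at most $C\nu N+C\tau N^2$. This follows from (4.7) and the identity $\partial^KDH_1=-\mu\tau G-\mu\tau\partial^KD(\chi\bar U)$. Adding these estimates, and using (4.16) once more, we obtain
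\begin{equation}
\frac{d}{ds}N^2+\nu\xi_K^2\leq\int_0^\infty\omega\big(\Gamma\sigma+\Pi+2\xi R\big)\,d\zeta+C\nu N, \tag{4.17}
\end{equation}
where
\begin{align*}
\Gamma&=b-2\kappa+\frac\delta8+bD\log\omega_0+\sqrt3\,|y|\big(2K+m-2+|D\log\omega_0|\big)+C\mathbf{1}_I+o(1),\\
\Pi&=(\cT\log\Theta)\,\sigma+(\cT\alpha+\epsilon)\,G^2.
\end{align*}

\textit{Step 4. The term $\Pi$.} We claim that
\begin{equation}
\Pi\leq\begin{cases}(C\zeta+o(1))\,\sigma,&\zeta<1,\\ (-\delta+C\zeta^{-1}+o(1))\,\sigma,&\zeta>1.\end{cases} \tag{4.18}
\end{equation}
For $\zeta<1$ we have $\cT\alpha+\epsilon=6y\cT y+b\nu$. On $[0,\zeta_1]$, we have $\Theta=1$, $\alpha\geq c$ and $|\cT y|\leq C\zeta+o(1)$, so (4.18) holds there. On $I$,
\[
\Pi\leq-\frac{\cT\beta}{\nu+\beta}\,\sigma+6y(\cT y)\,G^2+\sigma.
\]
We use (4.15) and distinguish three cases. Where $y>0$, we have $\cT\beta=0$ and $y\cT y\leq0$. Where $-d<y<0$, we have $\cT\beta=6y\cT y\geq0$ and $\nu+\beta=\alpha$, so the first term absorbs the second. Where $y<-d$, we have $\cT\beta=0$ and $\alpha\geq3d^2$. In all cases $\Pi\leq C\sigma$, which gives (4.18) on $I$.

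For $\zeta>1$ we have $\cT\log\Theta=-\delta+o(1)$ and $\cT\epsilon=-\epsilon$. Hence $\cT\alpha+\epsilon=6y\cT y\leq6|y|\,|\cT y+y|$. Since $\frac3{4b}+\frac18<1$,
\[
\nu^{1/4}\zeta^{-1}\leq\nu^{1/8}\big(\zeta^{-1/b}\big)^{3/4}\big(\epsilon^{1/2}\big)^{1/4}\leq\nu^{1/8}\big(\zeta^{-1/b}+\epsilon^{1/2}\big).
\]
Together with Lemma 3.2(iii) and (4.8), this yields
\[
\zeta^{-1/b}\leq C|y|+C\nu^{1/8}\big(\zeta^{-1/b}+\epsilon^{1/2}\big),
\]
and so $\zeta^{-1/b}\leq C\sqrt\alpha$ for small $T$. Now (4.9) and the bound $|\bar V'|\leq C\zeta^{-2/b}$ give $|\cT y+y|\leq C(\zeta^{-1}+\nu^{1/8})\sqrt\alpha$. This completes the proof of (4.18).

\textit{Step 5. The region $\zeta>Z$.} Here $\omega$ is a multiple of $\zeta^{2K-1+2\vartheta}$ and $|y|\leq C/Z$. Therefore
\[
\Gamma\leq-2\delta+2b\vartheta+\frac\delta8+\frac CZ+o(1)=-\frac{11}8\delta+\frac CZ+o(1).
\]
By (4.14) and Lemma A.2(ii), we have $\int_Z^\infty\omega|\xi R|\leq CZ^{-1}\int_Z^\infty\omega\sigma$. Taking (4.18) into account, we can fix $Z$ so large that
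\begin{equation}
\int_Z^\infty\omega(\Gamma\sigma+\Pi+2\xi R)\leq\Big(-\frac94\delta+o(1)\Big)\int_Z^\infty\omega\sigma. \tag{4.19}
\end{equation}

\textit{Step 6. The region $\zeta<Z$.} Here $D\log\omega_0=-\Lambda\zeta+(2K-1+2\vartheta)\mathbf{1}_{\{\zeta>1\}}$. By Lemma 3.2(i) and (4.8), $\sqrt3\,|y|\leq c_0+o(1)$. Moreover, (4.1) implies
\[
b-2\kappa+\frac\delta8+c_0(2K+m-2)\leq-7.
\]
Hence, by (4.14) and (4.18), for small $T$,
\[
\Gamma\sigma+\Pi+2\xi R\leq\big(-5+C\zeta-(b-c_0)\Lambda\zeta\big)\sigma+C\sum_{j=1}^{K-1}|\partial^jW|^2.
\]
On $(0,Z)$, the weight $\omega$ is comparable to $\Theta e^{-\Lambda\zeta}$, with constants depending only on $Z$. Since $\Theta$ is nonincreasing, repeated use of Lemma A.2(iii) gives
\[
\sum_{j=1}^{K-1}\int_0^Z\omega|\partial^jW|^2\leq\frac{C_Z}{\Lambda^2}\int_0^Z\omega w^2+C_Z|a|^2.
\]
Because $b>c_0$, we can fix $\Lambda$ so large that
\begin{equation}
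\int_0^Z\omega(\Gamma\sigma+\Pi+2\xi R)\leq-4\int_0^Z\omega\sigma+C_Z|a|^2. \tag{4.20}
\end{equation}
Substituting (4.19) and (4.20) into (4.17) and applying Young's inequality, we get (4.12).
\end{proof}

\section{Formation of the singularity}

We now choose $a^0$ so that (4.6) holds for all $s\geq s_0$. Fix
\[
\frac34\delta<\gamma<\gamma'<\delta
\]
such that no eigenvalue of $L$ has real part in $[-\gamma',-\gamma]$. Write $\mathbb{R}^{2K}=E_+\oplus E_-$, where $E_+$ corresponds to the eigenvalues with real part greater than $-\gamma$, and $E_-$ to the others. Let $P_\pm$ be the associated projections. By Lemma 4.2, $E_+\neq\{0\}$ and $P_+\mathbf{e}=0$. We choose the inner product of $\mathbb{R}^{2K}$ so that
\begin{equation}
\big((L+\gamma)a,a\big)\geq c|a|^2\quad\text{on }E_+. \tag{5.1}
\end{equation}
This change of norm affects only the constants above. We take $a^0$ in the ball
\[
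\mathcal{B}=\{a^0\in E_+:|a^0|\leq e^{-\gamma s_0}\},
\]
and consider the inequalities
\begin{equation}
\|W\|_{\cH}+\|X\|_{\cH}\leq\nu^{1/4},\qquad |P_-a|\leq e^{-\gamma s},\qquad |P_+a|\leq e^{-\gamma s}. \tag{5.2}
\end{equation}
For small $T$ they hold at $s=s_0$.

\begin{lemma}
Let $T$ be sufficiently small, let $a^0\in\mathcal{B}$, and suppose that (5.2) holds on $[s_0,s_1]$. Then the first two inequalities of (5.2) hold on $[s_0,s_1]$ with an additional factor $1/2$ on the right. At any point of $[s_0,s_1]$ where the third is an equality, the derivative of $e^{\gamma s}|P_+a|$ is positive.
\end{lemma}

\begin{proof}
By (5.2), the last term of (4.12) is at most $Ce^{-2\gamma s}$. Multiply (4.12) by $e^{2\gamma's}$ and integrate. Since $\gamma<\gamma'<\delta$ and $N(s_0)\leq Ce^{-\gamma s_0}$, we obtain
\begin{equation}
e^{2\gamma's}N^2(s)+\int_{s_0}^se^{2\gamma's'}\nu\,\xi_K^2\,ds'\leq Ce^{2(\gamma'-\gamma)s}. \tag{5.3}
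\end{equation}
In particular, $N\leq Ce^{-\gamma s}$. By (4.11),
\[
\|W\|_{\cH}+\|X\|_{\cH}\leq Ce^{-(\gamma-\frac\delta2)s}\leq CT^{\gamma-\frac34\delta}\,\nu^{1/4}.
\]

Since $2\gamma>\delta$, we have $|\eta|\leq C\nu$ in (4.10). Also, $P_-a^0=0$. The variation of constants formula, the Cauchy--Schwarz inequality and (5.3) give
\[
|P_-a(s)|\leq Ce^{-\gamma's}\int_{s_0}^se^{\gamma's'}\nu\,(1+|\xi_K|)\,ds'\leq C\big(T^{\delta-\gamma'}+T^{\delta/2}\big)e^{-\gamma s}.
\]

Finally, let $\hat a=e^{\gamma s}P_+a$. By (4.10), (5.1) and $P_+\mathbf{e}=0$,
\[
\frac12\frac{d}{ds}|\hat a|^2\geq c|\hat a|^2-CT^{\delta-\gamma}|\hat a|.
\]
For small $T$, these three estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 2.2]
Fix $T<\varepsilon$ as in Lemma 5.1. For $a^0\in\mathcal{B}$, let $s^*(a^0)$ be the supremum of those $s_1\geq s_0$ for which the solution exists and satisfies (5.2) on $[s_0,s_1]$. Suppose that $s^*(a^0)<\infty$ for every $a^0\in\mathcal{B}$.

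By (4.4) and (4.8), $\nabla u$ is bounded up to the time corresponding to $s^*$. Hence, by Theorem 2.1, the solution exists beyond this time. Lemma 5.1 then shows that the first two inequalities of (5.2) are strict on $[s_0,s^*]$, that $|\hat a|<1$ on $[s_0,s^*)$, and that $|\hat a|$ crosses the value $1$ transversally at $s^*$. By Lemma A.1(iii), all the quantities in (5.2) depend continuously on $(s,a^0)$. It follows that $s^*$ is continuous on $\mathcal{B}$. It equals $s_0$ on $\partial\mathcal{B}$. Thus
\[
a^0\mapsto e^{-\gamma s_0}\,\hat a\big(s^*(a^0)\big)
\]
is a continuous retraction of $\mathcal{B}$ onto $\partial\mathcal{B}$, which contradicts Brouwer's theorem.

Therefore, for some $a^0$, the strong solution exists on $[0,T)$ and satisfies (4.6) for all $s\geq s_0$. For $z\leq\rho$,
\[
\tau^\delta u=\bar U+W,\qquad \tau^{1-\frac b2}|\nabla u|=\sqrt\zeta\,|\bar y+W'|,
\]
and $|W|+\sqrt\zeta\,|W'|\leq C\nu^{1/4}$ by Lemma A.2(i). For $z\geq\rho$, the functions $u$, $\nabla u$ and $\bar u$ are bounded, by (4.4) and (3.5). This proves (2.6). It also shows that the quantities (2.7) tend to $\max\bar U$ and $\max\sqrt\zeta\,|\bar y|$, respectively, and both numbers are finite and positive. In particular, $T_{\max}=T$. The assertion about weak solutions follows from Theorem 2.1.
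\end{proof}

\appendix

\section{}

Let $\mathcal{X}=W_D^{2,q}\times L^q$. The operator $(u,v)\mapsto(v,\Delta v)$, with domain $W_D^{2,q}\times W_D^{2,q}$, generates an analytic semigroup in $\mathcal{X}$. Indeed, the isomorphism $(u,v)\mapsto(u-\Delta^{-1}v,v)$ transforms it into $\operatorname{diag}(0,\Delta)$. Since $q>n$, the remaining terms of (4.2) define a map $\mathcal{X}\to\mathcal{X}$ which is Lipschitz on bounded sets.

By the theory of semilinear parabolic equations \cite[Section 7.1]{Lu}, for $u_0,u_1\in C_c^\infty(\Omega)$ there is a unique maximal strong solution. It can be continued as long as $(u,v)$ is bounded in $\mathcal{X}$. On compact subintervals of its interval of existence, it depends continuously on the data in the norm of $\mathcal{X}$. By uniqueness, radial data give radial solutions.

The proof of the next lemma uses a radial version of the transformation of Andrews \cite{An} and Pego \cite{Pe}.

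\begin{lemma}
Let $u$ be a strong solution on $[0,t_1)$ with radial data in $C_c^\infty(\Omega)$, where $t_1\leq t_2<\infty$. Let $k\in\mathbb{N}$ and $0<r_0<r_1<r_2<1$.

(i) The norms of $u(t)$ in $W^{1,\infty}(\{r_1<|x|<1\})$ and of $(u(t),v(t))$ in $C^k(\{r_1\leq|x|\leq r_2\})$ are bounded on $[0,t_1)$. The bound depends on the solution only through $t_2$ and the norms of the data in $W^{1,4}\times L^2$ and in $C^{k+3}(\{|x|\geq r_0\})$.

(ii) If $|\nabla u|\leq M$ on $[0,t_1)\times\Omega$, then $u$ can be continued beyond $t_1$. Moreover, $(u(t),v(t))$ is bounded in $C^k(\{|x|\leq r_2\})$ on $[0,t_1)$, in terms of $M$, $t_2$ and the $C^{k+3}$-norm of the data.

(iii) For the family of data (4.3), the pair $(u(t),v(t))\in C^k(\{|x|\leq r_2\})$ depends continuously on $(t,a^0)$ wherever it is defined.
\end{lemma}

\begin{proof}
For a radial function $\phi$, let
\[
\mathcal{I}\phi(x)=\frac{x}{|x|^n}\int_0^{|x|}r^{n-1}\phi(r)\,dr=x\int_0^1\theta^{n-1}\phi(\theta x)\,d\theta
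\]
be the radial vector field with divergence $\phi$. Put
\[
\mathbf{F}=\nabla u,\qquad \mathbf{P}=\mathcal{I}v,\qquad \mathbf{Q}=\mathbf{P}-\mathbf{F},\qquad \mathbf{S}=\mathcal{I}\big(g-\tilde f(u)\big).
\]
Since $\Delta\mathbf{P}=\nabla v$, it follows from (4.2) that
\begin{gather}
\mathbf{P}_t-\Delta\mathbf{P}-\mu\mathbf{P}=|\mathbf{F}|^2\mathbf{F}+\mathbf{S}, \tag{A.1}\\
\mathbf{Q}_t=|\mathbf{P}-\mathbf{Q}|^2(\mathbf{P}-\mathbf{Q})+\mu(2\mathbf{P}-\mathbf{Q})+\mathbf{S}. \tag{A.2}
\end{gather}

(i) The energy bound controls $v$ and $\tilde f(u)$ in $L^1$. So $\mathbf{P}$ and $\mathbf{S}$ are bounded for $|x|\geq r_0$. There (A.2) gives $\partial_t|\mathbf{Q}|^2\leq-|\mathbf{Q}|^4+C$. Thus $\mathbf{Q}$, $\mathbf{F}$ and $u$ are bounded for $|x|\geq r_0$.

Suppose that $\mathbf{F}$ is bounded in $C^j$ on an annulus, uniformly in time. Then $u$ and $\mathbf{S}$ are bounded in $C^{j+1}$ there. The interior estimate for the heat equation (A.1), whose initial value is smooth, bounds $\mathbf{P}$ in $C^{j+1}$ on a smaller annulus. Equation (A.2) is an ordinary differential equation with the parameter $x$, and its solution is bounded. So $\mathbf{Q}$, and hence $\mathbf{F}$, is bounded in $C^{j+1}$ on the smaller annulus. Induction and the identity $v=\dv\mathbf{P}$ prove (i).

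(ii) If $\mathbf{F}$ is bounded, then so are $u$ and $\mathbf{S}$. The equation $\mathbf{Q}_t=|\mathbf{F}|^2\mathbf{F}+\mu(2\mathbf{F}+\mathbf{Q})+\mathbf{S}$ then bounds $\mathbf{Q}$ and $\mathbf{P}$, and the same induction applies on balls. Furthermore, $\|\Delta_4u\|_{L^q}\leq CM^2\|u\|_{W^{2,q}}$. By Gronwall's lemma, $(u,v)$ is bounded in $\mathcal{X}$, so the solution can be continued.

(iii) Continuity in $\mathcal{X}$ gives a locally uniform bound for $\nabla u$. The claim follows from (ii), with $k+1$ in place of $k$, by interpolation.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
Lemma A.1(ii) gives the continuation criterion and the interior smoothness in $x$. Smoothness in $t$ then follows from (4.2).

For the last assertion we use the relative energy method \cite{Da}. Let $\tilde u$ be a weak solution with the same data, and put $\psi=\tilde u-u$. We work on a compact time interval on which both solutions are defined, so that $u$ and $u_t$ are bounded in $W^{1,\infty}$. Write
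\begin{align*}
\mathcal{E}&:=\frac12\|\psi_t\|_{L^2}^2+\Psi(\tilde u)-\Psi(u)-\langle\Psi'(u),\psi\rangle\\
&=E(\tilde u)-E(u)-(u_t,\psi_t)-\langle\Psi'(u),\psi\rangle.
\end{align*}
Use (2.4) for $\tilde u$ and the energy equality for $u$. Test the equation for $\psi$ by $u_t$, and the equation for $u$ by $\psi_t$. This yields
\begin{align*}
\mathcal{E}(t)+\int_0^t\|\nabla\psi_t\|_{L^2}^2
&\leq\int_0^t\big\langle\Psi'(\tilde u)-\Psi'(u)-\Psi''(u)\psi,\,u_t\big\rangle\\
&\leq C\int_0^t\big(\|\nabla\psi\|_{L^2}^2+\|\nabla\psi\|_{L^4}^4\big).
\end{align*}
By (2.3) and Young's inequality, $\mathcal{E}\geq c\|\nabla\psi\|_{L^4}^4-C\|\nabla\psi\|_{L^2}^2$. Also, for every $\theta>0$,
\[
\|\nabla\psi(t)\|_{L^2}^2\leq\theta\int_0^t\|\nabla\psi_t\|_{L^2}^2+\theta^{-1}\int_0^t\|\nabla\psi\|_{L^2}^2.
\]
Taking $\theta$ small and applying Gronwall's lemma to $\|\nabla\psi\|_{L^2}^2+\|\nabla\psi\|_{L^4}^4$, we get $\psi=0$.
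\end{proof}

\begin{lemma}
(i) The space $\cH$ is an algebra, and $|\partial^j\phi(\zeta)|\leq C\jz^{-j-\vartheta}\|\phi\|_{\cH}$ for $0\leq j\leq K-1$.

(ii) If $\phi\in C^K[0,\infty)$ has bounded support, then for all $Z\geq0$ and $0\leq j\leq K$,
\[
\int_Z^\infty\jz^{2j-1+2\vartheta}|\partial^j\phi|^2\leq C\int_Z^\infty\jz^{2K-1+2\vartheta}|\partial^K\phi|^2,
\]
where $C$ is independent of $Z$.

(iii) Let $0<\Theta\leq1$ be nonincreasing on $(0,Z)$, and let $\|\cdot\|$ be the norm of $L^2((0,Z);\Theta e^{-\Lambda\zeta}d\zeta)$. Then $\|\phi\|\leq\Lambda^{-1/2}|\phi(0)|+2\Lambda^{-1}\|\phi'\|$ for $\phi\in C^1[0,Z]$.
\end{lemma}

\begin{proof}
(i) The pointwise bound is the Sobolev inequality on $[0,1]$ and on the intervals $[2^i,2^{i+1}]$. The algebra property follows from it by the Leibniz rule.

(ii) For $\theta>0$, integration by parts gives
\[
\int_Z^\infty(1+\zeta)^{2\theta-1}\phi^2\leq\theta^{-1}\int_Z^\infty(1+\zeta)^{2\theta}|\phi\phi'|.
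\]
By the Cauchy--Schwarz inequality, the left side is at most $\theta^{-2}\int_Z^\infty(1+\zeta)^{2\theta+1}\phi'^2$. Apply this to $\partial^i\phi$ with $\theta=i+\vartheta$, for $i=j,\dots,K-1$.

(iii) Put $\varpi=(\Theta e^{-\Lambda\zeta})^{1/2}$. Since $\Theta$ is nonincreasing,
\[
\varpi(\zeta)\,|\phi(\zeta)-\phi(0)|\leq\int_0^\zeta e^{-\Lambda(\zeta-r)/2}\,\varpi(r)\,|\phi'(r)|\,dr.
\]
The claim follows from Young's inequality for convolutions.
\end{proof}

\end{document}
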